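\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\Hom{\mathop{\rm Hom}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Tor{\mathop{\rm Tor}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Coker{\mathop{\rm Coker}\nolimits}
\def\mod{\mathop{\rm mod}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\CC{\mathbb{C}}
\def\fa{\mathfrak{a}}
\newcommand{\sect}[1]{\par\vspace{0.5cm}\centerline{\bf #1}\vspace{0.2cm}\par}
\newcommand{\gap}{\par\vspace{0.2cm}}
\newcommand{\done}{\hfill$\square$\gap}

\title{\Large\bf Torsionfree Dimension and One-Sided Self-Injective
Dimension of Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=18pt
\maketitle

\begin{abstract}
Let $R$ be a two-sided Noetherian ring. We show that the right
self-injective dimension of $R$ is at most $n$ if and only if each
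finitely generated left $R$-module is a direct summand, in the derived
category, of a complex of $\infty$-torsionfree modules concentrated in
degrees $-n,\dots,0$. This is a one-sided strengthening of a
characterization of Gorenstein rings due to C.~Huang and Z.~Huang, who
asked whether each such module has a resolution of length $n$ by
$\infty$-torsionfree modules. We prove that it has when $n=2$ and $R$
is Artinian, semiprime or a Noether algebra, and when $n=3$ and $R$ is
a domain of Krull dimension one. For every $n\geq 4$ the answer is
negative: we construct a Noetherian domain of Krull dimension one and
right self-injective dimension four which has a simple left module of
infinite torsionfree dimension.
\end{abstract}

\sect{1. Introduction}

In what follows, $R$ is a ring that is Noetherian on both sides, and
$\mod R$ and $\mod R^{op}$ are the categories of finitely generated
left and right $R$-modules. The left and right self-injective
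dimensions are written $\id_RR$ and $\id_{R^{op}}R$. If both are
finite, then they agree ([10, Lemma A]) and $R$ is called {\it
Gorenstein}. We put $(-)^*=\Hom(-,R)$, write $\Tr$ for the transpose,
and let $^{\bot}R_R$ be the class of $N\in\mod R^{op}$ with
$\Ext^i_{R^{op}}(N,R)=0$ for all $i\geq1$.

Following Auslander and Bridger [1], $M\in\mod R$ is {\it
$n$-torsionfree} if $\Ext^i_{R^{op}}(\Tr M,R)=0$ for $1\leq i\leq n$,
and {\it $\infty$-torsionfree} if this holds for every $n$. C.~Huang
and Z.~Huang used these modules to define a dimension and to
characterize Gorenstein rings.
\gap

{\bf Definition 1.1} ([4, Definition 3.3]). The {\it torsionfree
dimension} of $M\in\mod R$ is the infimum of those $n\geq0$ for which
there is an exact sequence $0\to T_n\to\cdots\to T_0\to M\to0$ in
$\mod R$ with all $T_i$ $\infty$-torsionfree.
\gap

{\bf Theorem 1.2} (see [4, Theorem 1.4]). {\it For $n\geq0$, the
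following are equivalent.

(1) $R$ is Gorenstein of self-injective dimension at most $n$.

(2) All modules in $\mod R^{op}$ have Gorenstein dimension at most $n$.

(3) All modules in $\mod R$ and in $\mod R^{op}$ have torsionfree
dimension at most $n$.}
\gap

The half of (3) that concerns $\mod R$ implies $\id_{R^{op}}R\leq n$
([4, Theorem 3.6]). The converse was proved there for $n=1$ and posed
in general as [4, Question 5.2]:
\begin{itemize}
\item[(Q)] {\it If $\id_{R^{op}}R\leq n$, is the torsionfree dimension
of each module in $\mod R$ at most $n$?}
\end{itemize}
The answer is yes if all $n$-th syzygies are $n$-torsionfree, which
holds under suitable grade conditions; see [1, Proposition 2.26] and,
for recent work on such conditions, [7].

Shaul [8] has recently constructed a two-sided Noetherian ring whose
self-injective dimensions are $1$ and $\infty$. So the two halves of
(3) are different conditions, and (Q) cannot be reduced to Theorem 1.2
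by symmetry. His ring does not decide (Q), since it falls under the
case $n=1$.

Our first aim is a one-sided form of Theorem 1.2 that holds for every
$R$ and every $n$. Our second aim is to answer (Q). Complexes are
indexed cohomologically, and $\mathbf D(R)$ is the derived category of
left $R$-modules.
\gap

{\bf Definition 1.3.} The {\it weak torsionfree dimension} of
$M\in\mod R$ is the infimum of those $n\geq 0$ for which $M$ is a
direct summand in $\mathbf D(R)$ of a complex
$$0\to T_n\to\cdots\to T_1\to T_0\to0\eqno(1.1)$$
in $\mod R$, where $T_i$ is placed in degree $-i$ and is
$\infty$-torsionfree.
\gap

It is at most the torsionfree dimension. With projective modules in
place of $\infty$-torsionfree ones, the same definition gives the usual
projective dimension.

Section 2 collects some preliminary facts. In Section 3 we prove our
main result, which says that $\id_{R^{op}}R$ is the supremum of the
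weak torsionfree dimensions of the modules in $\mod R$.
\gap

{\bf Theorem 1.4.} {\it For $n\geq0$, the following are equivalent.

(1) $\id_{R^{op}}R\leq n$.

(2) All modules in $\mod R$ have weak torsionfree dimension at most $n$.

(3) Each module in $\mod R$ is a direct summand in $\mathbf D(R)$ of a
complex (1.1) in which $T_i$ is $(i+1)$-torsionfree for $0\leq i\leq n$.

\noindent Moreover, $R$ is Gorenstein of self-injective dimension at
most $n$ if and only if these conditions hold and each module in
$^{\bot}R_R$ has finite weak torsionfree dimension.}
\gap

In the same section we remove the word ``weak'' in low dimensions. A
{\it Noether algebra} is a module-finite algebra over a commutative
Noetherian ring.
\gap

{\bf Theorem 1.5.} {\it In each of the following cases,
$\id_{R^{op}}R\leq n$ if and only if all modules in $\mod R$ have
torsionfree dimension at most $n$.

(1) $n=2$ and $R$ has a right Artinian classical right quotient ring
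(for instance, $R$ is Artinian or semiprime).

(2) $n=2$ and $R$ is a Noether algebra.

(3) $n=3$ and $R$ is a domain of Krull dimension one.}
\gap

In Section 4 we show that the word cannot be removed in general.
\gap

{\bf Theorem 1.6.} {\it There is a two-sided Noetherian domain $R$ of
Krull dimension one, with $\id_{R^{op}}R=4$ and $\id_RR=\infty$, which
has a simple left module of infinite torsionfree dimension.}
\gap

Thus (Q) has a negative answer for every $n\geq4$, and for domains of
Krull dimension one the answer is positive exactly when $n\leq3$.
Shaul's ring is a twisted ring of dual numbers; Theorem 1.6 shows that
Gorenstein symmetry fails for domains as well. The cases of (Q) that we
do not settle are listed in Section 5.

\sect{2. Preliminaries}

A module $T\in\mod R$ is $\infty$-torsionfree if and only if it is
reflexive and $T^*\in{^{\bot}R_R}$. It is $1$-torsionfree, or {\it
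torsionless}, if and only if it embeds in a projective module in
$\mod R$ (see [1]). We need two further known facts.
\gap

{\bf Lemma 2.1} ([4, Corollary 2.2 and Lemma 3.1]). {\it Let $j\geq1$.

(1) For each $(j+1)$-torsionfree module $T$ there is an exact sequence
$0\to T\to P\to W\to0$ in $\mod R$ such that $P$ is projective, $W$ is
$j$-torsionfree and $\Ext^1_R(W,R)=0$.

(2) An exact sequence $0\to A\to B\to W\to0$ in $\mod R$ with
$\Ext_R^1(W,R)=0$ induces an exact sequence $0\to\Tr W\to\Tr B\to\Tr
A\to0$. Hence $B$ is $j$-torsionfree if $A$ and $W$ are.}
\gap

{\bf Lemma 2.2} ([4, Proposition 4.2]). {\it If all modules in
$^{\bot}R_R$ are torsionless, then they are all $\infty$-torsionfree,
and so have Gorenstein dimension zero.}
\gap

The next lemma applies to unbounded complexes.
\gap

{\bf Lemma 2.3.} {\it Let $\id_{R^{op}}R<\infty$, let $E$ be a complex
of projective right $R$-modules, and let $i\in\mathbb Z$. If
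$\Ext^p_{R^{op}}(H^q(E),R)=0$ whenever $p-q=i$, then $H^i(E^*)=0$.}
\gap

{\it Proof.} Let $I$ be a finite injective resolution of $R_R$. The
double complex $\Hom(E,I)$ has finitely many nonzero rows, so both of
its spectral sequences converge. One identifies the total cohomology
with that of $E^*$. The second page of the other consists of the groups
$\Ext^p_{R^{op}}(H^q(E),R)$, in total degree $p-q$.\done

Suppose that $R$ is a domain with quotient division ring $D\neq R$.
Every $D$-module is flat and injective over $R$. Hence
$\Ext^i_R(M,R)$ is torsion for $M\in\mod R$ and $i\geq1$. That $R$ has
{\it Krull dimension one} means that $R/rR$ and $R/Rr$ have finite
length for all $r\neq0$. In this case all finitely generated torsion
modules have finite length.

\sect{3. Weak torsionfree dimension of modules}

Theorems 1.4 and 1.5 both rest on the next proposition. We truncate the
dual of a projective resolution and dualize back. A truncation of this
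kind is familiar in geometry, where it shows that the direct image
along a resolution of rational singularities is essentially surjective
up to summands (see [5, Section 5] and [6]). Here we also allow the cut
to pass through a cohomology module.
\gap

{\bf Proposition 3.1.} {\it Let $\id_{R^{op}}R\leq n$, $M\in\mod R$ and
$L=\Ext^n_R(M,R)$. Let $N$ be a submodule of $L$ with
$\Ext^n_{R^{op}}(L/N,R)=0$, where we take $N=L$ if $n=0$.

(1) $M$ is a direct summand in $\mathbf D(R)$ of a complex (1.1) with
$T_0$ $\infty$-torsionfree and $T_1,\dots,T_n$ projective.

(2) Suppose also that $\Ext^p_{R^{op}}(N,R)=0$ for $p\leq n-2$, and
that $\Ext^p_{R^{op}}(\Ext_R^q(M,R),R)=0$ for $q<n$ and $p\leq q-2$.
Then $M$ has torsionfree dimension at most $n$.}
\gap

{\it Proof.} (1) Let $P$ be a projective resolution of $M$ in $\mod R$.
Let $Y\subseteq P^*$ be the subcomplex that agrees with $P^*$ in
degrees less than $n$, consists in degree $n$ of the cocycles with
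class in $N$, and is zero in higher degrees. Choose a quasi-isomorphism
$Q\to Y$, where the $Q^i$ are finitely generated projective and $Q^i=0$
for $i>n$.

Let $E$ be the cone of the composite $f:Q\to P^*$. Then $H^q(E)=0$ for
$q<n$ and $H^n(E)=L/N$. By Lemma 2.3, $H^i(E^*)=0$ for $i\geq0$. Since
$P\cong M$ in $\mathbf D(R)$, the first morphism in the triangle
$$E^*\longrightarrow P\buildrel f^*\over\longrightarrow
Q^*\longrightarrow E^*[1]$$
is zero. So $M$ is a direct summand of $Q^*$. The triangle also shows
that $H^0(f^*)$ is bijective and that
$$H^i(Q^*)=0\quad\hbox{for $i=-1$ and for $i\geq1$}.\eqno(3.1)$$

Put $C=\Coker(Q^{-1}\to Q^0)$. The part of $Q$ in degrees at most $0$
is a projective resolution of $C$, so $C\in{^{\bot}R_R}$ by (3.1). The
map $f$ factors as $Q\to Y'\buildrel g\over\to P^*$, where
$$Y'=(0\to C\to Q^1\to\cdots\to Q^n\to0)$$
and $Q\to Y'$ is a quasi-isomorphism. By (3.1), the inclusion of
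$B=Y'^*$ in $Q^*$ is a quasi-isomorphism too. It remains to prove that
$C$ is reflexive, for then $B^0=C^*$ is $\infty$-torsionfree and $B$ is
the required complex.

Let $\sigma:Y'\to B^*$ be the evaluation map, so that $g=g^{**}\sigma$.
By construction $H^0(g)$ is bijective and $H^1(g)$ is injective. As $B$
and $P$ vanish in positive degrees, $H^0(g^{**})$ is the dual of the
isomorphism $H^0(g^*)$. Hence $H^0(\sigma)$ is bijective and
$H^1(\sigma)$ is injective, so the cone of $\sigma$ has no cohomology
in degrees $-1$ and $0$. But $\sigma^i$ is bijective for $i\neq0$, so
this cone is quasi-isomorphic to $C\to C^{**}$, placed in degrees $-1$
and $0$. Thus $C$ is reflexive.

(2) Lemma 2.3 applied to $Q$ gives $H^i(Q^*)=0$ for $i\leq-2$. Together
with (3.1), this shows that $B$ is a resolution of $M$.\done

For the converse we adapt the push-out argument of [4, Proposition 3.2]
to complexes.
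\gap

{\bf Lemma 3.2.} {\it Let $M\in\mod R$ be a direct summand in $\mathbf
D(R)$ of a complex (1.1) in which each $T_i$ is $(i+1)$-torsionfree.
Then there is a morphism $M\to F$ in $\mathbf D(R)$ that is injective
on $H^0$, where $F$ is a complex of finitely generated projective
modules in degrees $-n,\dots,0$.}
\gap

{\it Proof.} For $j=n,\dots,1$ in turn, take $0\to T_j\to P\to W\to0$
as in Lemma 2.1(1), and let $T'$ be the push-out of $P\leftarrow T_j\to
T_{j-1}$. It is an extension of $W$ by $T_{j-1}$, and so is
$j$-torsionfree by Lemma 2.1(2). Replace $T_j\to T_{j-1}$ by $P\to T'$,
extending the next differential by zero on $P$. The new complex
contains the old one, with acyclic quotient $W\buildrel=\over\to W$.

We reach a quasi-isomorphic complex whose terms are projective in
negative degrees and torsionless in degree $0$. Embedding the last term
in a projective module gives $F$, and this step is injective on
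$H^0$.\done

{\it Proof of Theorem 1.4.} Proposition 3.1(1) with $N=L$ gives
$(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$ Let $I$ be an injective cogenerator for left
$R$-modules and let $N\in\mod R^{op}$. For a finitely generated
submodule $M$ of $I$, take $M\to F$ as in Lemma 3.2. Since
$\Hom_{\mathbf D(R)}(F,I)=\Hom_R(H^0(F),I)$, the inclusion $M\to I$
factors through $F$. So $\Tor^R_{n+1}(N,M)\to\Tor^R_{n+1}(N,I)$ factors
through $H^{-n-1}(N\otimes_RF)=0$. Passing to the direct limit over
$M$, we obtain
$$\Hom_R(\Ext^{n+1}_{R^{op}}(N,R),I)\cong\Tor^R_{n+1}(N,I)=0.$$
Hence $\id_{R^{op}}R\leq n$.

In the last assertion, necessity follows from Theorem 1.2. For
sufficiency, let $X\in{^{\bot}R_R}$ and take $X\to F$ as in Lemma 3.2,
applied to $R^{op}$. The complex $F/F^0$ is a bounded complex of
projectives in negative degrees, so every morphism $X\to F/F^0$ in the
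derived category is zero. Thus $X\to F$ lifts to a homomorphism $X\to
F^0$, which must be injective. By Lemma 2.2, all modules in
$^{\bot}R_R$ have Gorenstein dimension zero. By (1), they include all
$n$-th syzygies in $\mod R^{op}$. Now apply Theorem 1.2.\done

{\it Proof of Theorem 1.5.} The ``if'' part is contained in Theorem
1.4. Let $\id_{R^{op}}R\leq n$, $M\in\mod R$ and $L=\Ext_R^n(M,R)$. The
class
$$\mathcal F=\{X\in\mod R^{op}\mid\Ext^n_{R^{op}}(X,R)=0\}$$
contains $R$ and is closed under submodules and extensions. Call
$N\subseteq L$ {\it admissible} if $L/N\in\mathcal F$. The kernel of a
homomorphism from an admissible submodule to a module in $\mathcal F$
is again admissible. When $n=2$, it suffices by Proposition 3.1(2) to
find an admissible $N$ with $N^*=0$.

(1) Let $A$ be the quotient ring, and choose an admissible $N$ for
which $N\otimes_RA$ has least length. For the kernel of a nonzero map
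$N\to R$ this length would be smaller, because $_RA$ is flat and
contains $R$. So $N^*=0$.

(2) Let $R$ be module-finite over the commutative Noetherian ring $Z$.
The largest $Z$-submodule $L_0$ of finite length in $L$ is an
$R$-submodule. Each maximal ideal $\mathfrak m$ of $Z$ contains an
element $x$ that acts injectively on $(L/L_0)_{\mathfrak m}$. Since
$\Ext^3_{R^{op}}(-,R)=0$, this $x$ acts surjectively on
$\Ext^2_{R^{op}}(L/L_0,R)_{\mathfrak m}$, which is therefore zero by
Nakayama's lemma. So $L_0$ is admissible, and a minimal admissible
$N\subseteq L_0$ has $N^*=0$.

(3) The modules $\Ext_R^2(M,R)$ and $L$ are torsion, and $L$ has finite
length. Choose a minimal admissible $N$. Then $\Ext_R^2(M,R)^*=0=N^*$,
so by Proposition 3.1(2) we need only show that
$\Ext^1_{R^{op}}(N,R)\cong\Hom_{R^{op}}(N,D/R)$ vanishes. Any map $N\to
D/R$ has image in $r^{-1}R/R\cong R/rR$ for some $r\neq0$. This module
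has projective dimension at most one, so it lies in $\mathcal F$. By
minimality of $N$, the map is zero.\done

\sect{4. A simple module of infinite torsionfree dimension}

This section is devoted to Theorem 1.6. The obstruction to finite
torsionfree dimension will be an additive function on modules of finite
length. The Grothendieck group plays a similar role in the geometric
problem studied in [6]. We first produce the obstruction over an
algebra with infinitely many idempotents, and then transfer it to a
Noetherian domain.

By a {\it locally bounded algebra} we mean a $\CC$-algebra
$\Lambda=\bigoplus_{i,j\in I}e_i\Lambda e_j$, where $I$ is countable,
the $e_i$ are orthogonal idempotents, and all $e_i\Lambda$ and $\Lambda
e_i$ are finite dimensional. Modules over rings with local units are
assumed unitary. Put $(-)^\vee=\Hom_\CC(-,\CC)$ and $E_s=(\Lambda
e_s)^\vee$ for $s\in I$.
\gap

{\bf Proposition 4.1.} {\it There are a locally bounded algebra
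$\Lambda$ and integers $\lambda_i$ $(i\in I)$ with the following
properties.

(1) Each $e_i\Lambda$ has a resolution $0\to e_i\Lambda\to
E^{i,0}\to\cdots\to E^{i,3}\to0$ by finite direct sums of modules
$E_s$, and each $s$ is used for only finitely many $i$.

(2) Let $\mu_{is}$ be the alternating sum of the numbers of copies of
$E_s$ used in $E^{i,0},\dots,E^{i,3}$. Then $\sum_i\lambda_i\mu_{is}=0$
for every $s$.

(3) There are $o\in I$ with $\lambda_o\neq0$ and a one-dimensional left
$\Lambda$-module $S_0$ with $e_oS_0=S_0$.}
\gap

The proof starts from a binary tree. Let $\mathcal A$ be the
$\CC$-linear category with objects $a_v,b_v$ $(v\geq1)$, generated by
the arrows in the diagrams
$$C_v:\qquad b_{2v}\buildrel\beta_v\over\longrightarrow
a_v\buildrel\alpha_v\over\longrightarrow
b_v\buildrel\gamma_v\over\longrightarrow a_{2v+1}\qquad(v\geq1),$$
subject to $\alpha_v\beta_v=0=\gamma_v\alpha_v$. The only nonzero paths
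of length greater than one are $\beta_v\alpha_{2v}$ and
$\alpha_{2v+1}\gamma_v$. Put $\kappa_v=(-1)^{\lfloor\log_2v\rfloor}$.
Let $\mathcal C$ be the following family of complexes $C$, with weights
$\lambda_C$:
\begin{center}
\begin{tabular}{lll}
$C_v$ in degrees $0,1,2,3$, & for $v\geq1$, & with weight $\kappa_v$;\\
$a_v$ in degree $3$, & for $v=1$ and for even $v$, & with weight $-\kappa_v$;\\
$b_v$ in degree $0$, & for odd $v$, & with weight $-\kappa_v$.
\end{tabular}
\end{center}

{\bf Lemma 4.2.} {\it (1) For each object $x$ of $\mathcal A$ there are
exactly two pairs $(C,j)$ with $C\in\mathcal C$ and $C^j=x$, and the
two numbers $(-1)^j\lambda_C$ add up to zero.

(2) In the homotopy category, $\Hom(C,C'[i])=0$ for all
$C,C'\in\mathcal C$ and $i>0$.}
\gap

{\it Proof.} (1) Note that $\kappa_{2v}=\kappa_{2v+1}=-\kappa_v$. So
$a_v$ occurs once in degree $1$ with weight $\kappa_v$ and once in
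degree $3$ with weight $-\kappa_v$. Likewise $b_v$ occurs once in
degree $2$ with weight $\kappa_v$ and once in degree $0$ with weight
$-\kappa_v$.

(2) If $C'=b_v$, there are no nonzero chain maps $C\to C'[i]$, for
reasons of degree. For the other cases, identify $x$ with the
projective module $\mathcal A(-,x)$. Let $L_w$ be the quotient of
$\mathcal A(-,a_w)$ with basis $1,\beta_w,\beta_w\alpha_{2w}$. It is
supported at $a_w,b_{2w},a_{2w}$, and it equals $\mathcal A(-,a_w)$ if
$w=1$ or $w$ is even. The four terms of $C_w$ have the bases
$$\{1,\alpha_{2w}\},\quad\{\beta_w,\beta_w\alpha_{2w},1,\gamma_u\},\quad
\{\alpha_w,\alpha_w\gamma_u,1\},\quad
\{\gamma_w,1,\beta_{2w+1},\beta_{2w+1}\alpha_{4w+2}\},$$
where the paths involving $\gamma_u$ are present only if $w=2u+1\geq3$.
So $C_w$ is a projective resolution of $L_{2w+1}[-3]$.

Hence each remaining $C'$ resolves some $L_w[-3]$, and $\Hom(C,C'[i])$
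is the cohomology of $\Hom(C,L_w)$ at the term $L_w(C^{3-i})$. This
term is zero if $C=a_v[-3]$ and $i>0$, and also if $C=b_v$ with $v$
odd. For $C=C_v$ we must show that
$$L_w(a_{2v+1})\to L_w(b_v)\to L_w(a_v)\to L_w(b_{2v})$$
has no cohomology at its last three terms. For $v=w$ this complex is
$0\to0\to\CC\buildrel\sim\over\to\CC$. For $v=2w$ it is
$0\to\CC\buildrel\sim\over\to\CC\to0$. For all other $v$ the last three
terms vanish.\done

We turn these complexes into modules by means of one half of the
repetitive category of $\mathcal A$, following the idea of Happel's
embedding ([2, Chapter II]).
\gap

{\it Proof of Proposition 4.1.} Let $\Sigma$ have objects $(x,l)$, with
$x\in\mathcal A$ and $l\geq0$, and morphism spaces
$$\Sigma((x,l),(y,l))=\mathcal A(x,y),\qquad
\Sigma((x,l+1),(y,l))=\mathcal A(y,x)^\vee.$$
All other morphism spaces are zero, and composition comes from the
bimodule structure of the duals. We work with contravariant
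$\Sigma$-modules of finite total dimension. The indecomposable
projectives and injectives are $P_s=\Sigma(-,s)$ and
$I_s=\Sigma(s,-)^\vee$, and we have
$$P_{(x,l)}\cong I_{(x,l+1)},\qquad\Hom(I_s,I_{s'})=\Sigma(s,s').$$
In particular, projectives are injective, and $\Hom(I_{(x,0)},P_s)=0$
for all $x$ and $s$. Through the full embedding $x\mapsto I_{(x,0)}$,
regard each $C\in\mathcal C$ as a complex of injective
$\Sigma$-modules.

Let $P\to C$ be a minimal projective resolution. Let $K_C$ be the part
of $P$ in degrees $1,2,3$, and put $G_C=\Coker(P^{-1}\to P^0)$. Since
$C$ has no cohomology in negative degrees, there is a triangle
$$K_C\to C\to G_C\to K_C[1]$$
in the derived category. The cone of $K_C\to C$ is an injective
resolution of $G_C$, with terms
$$C^j\oplus K_C^{j+1}\qquad(0\leq j\leq3).\eqno(4.1)$$

Let $i>0$. We have $\Hom(C,C'[i])=0$ by Lemma 4.2(2). Also
$\Hom(C,K_{C'}[i+1])=0$, because the terms of $K_{C'}$ are injective
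and receive no nonzero maps from those of $C$. So
$\Hom(C,G_{C'}[i])=0$. Furthermore $\Hom(K_C[1],G_{C'}[i])=0$, as
$K_C[1]$ consists of projectives in nonnegative degrees. It follows
that $\Ext^i(G_C,G_{C'})=0$.

Each $I_s$ occurs in (4.1) for only finitely many $C$. For the terms
$C^j$ this is Lemma 4.2(1). If $P_s$ occurs in $K_C^j$, then
$\Hom(C,S_s[-j])\neq0$ by minimality, where $S_s$ is the top of $P_s$.
Some term of $C$ then has a nonzero map to one of the first three terms
of the minimal injective resolution of $S_s$, and this leaves finitely
many $C$.

Let $I$ be the disjoint union of $\mathcal C$ and the set of objects of
$\Sigma$. For an object $s=(x,l)$ put $G_s=P_s$, with injective
resolution $I_{(x,l+1)}$. By the last paragraph, each object of
$\Sigma$ lies in the support of only finitely many $G_i$. So
$$\Lambda=\bigoplus_{i,j\in I}\Hom(G_j,G_i),\qquad e_i=1_{G_i},$$
is locally bounded. The functor $\bigoplus_j\Hom(G_j,-)$ sends $G_i$ to
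$e_i\Lambda$ and $I_s$ to $E_s$. It keeps the chosen injective
resolutions exact, since $\Ext^{>0}(G_j,G_i)=0$ for all $i,j\in I$.
This proves (1).

Only objects $s$ of $\Sigma$ are used in these resolutions. For
$s=(x,0)$, the equation in (2) is Lemma 4.2(1). For $s=(x,l+1)$, it
holds once we define $\lambda_{(x,l)}=-\sum_{C\in\mathcal
C}\lambda_C\mu_{Cs}$.

Finally, let $o\in\mathcal C$ be the complex $b_1$. Then $\lambda_o=-1$
and $G_o=I_{(b_1,0)}$. This indecomposable injective does not occur in
degree $0$ in the resolution of any other $G_i$, so it is not a summand
of any other $G_i$. The residue map $\End(G_o)\to\CC$ therefore extends
by zero to an algebra homomorphism $\Lambda\to\CC$. This proves
(3).\done

Next we need a division ring. Division rings built from infinitely many
quantum tori were used by Stafford and Warfield [9] and by Shaul [8].
We add variables $c_m$, whose purpose is to produce the idempotents
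$1-\pi_m$ in (2) below.
\gap

{\bf Lemma 4.3.} {\it For each $m\geq1$, let $n_m\geq1$ and let
$\pi_m\in M_{n_m}(\CC)$ be a diagonal idempotent. There are a division
$\CC$-algebra $D$ and $\CC$-algebra homomorphisms
$\psi_m:D\to\Pi_m=M_{n_m}(D((t)))$, with $t$ central, that have the
following properties. Here $\Delta_m=M_{n_m}(D[[t]])$, and elements of
$D$ are also viewed as constant scalar matrices.

(1) For each $d\in D$ we have $\psi_m(d)=d$ for almost all $m$.

(2) Given $k,s\geq1$ and $x_l\in\Pi_l$ for $l\leq k$, there are $0\neq
d\in D$ and $m>k$ such that
$$\begin{array}{ll}
\psi_l(d)-x_l\in t^s\Delta_l\quad(l\leq k),\qquad&
\psi_l(d)\in t\Delta_l\quad(k<l<m),\\[2pt]
\psi_m(d)-d(1-\pi_m)\in t\Delta_m,&\psi_l(d)=d\quad(l>m).
\end{array}$$}

{\it Proof.} Let $\zeta_m$ be a primitive $n_m$-th root of unity. Put
$Z_m={\rm diag}(1,\zeta_m,\dots,\zeta_m^{n_m-1})$, and let $X_m$ be the
cyclic permutation matrix with $X_mZ_m=\zeta_mZ_mX_m$. These two
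matrices generate $M_{n_m}(\CC)$. Choose a nonzero complex polynomial
$p_m$ with $p_m(Z_m)=1-\pi_m$.

Let $F$ be the field of rational functions over $\CC$ in variables
$c_m$ and $u_{mj}$ $(m\geq1,\ j\geq0)$. Define an automorphism
$\sigma_{mj}$ of $F$ by
$$u_{mj}\mapsto\zeta_mu_{mj},\qquad c_m\mapsto
c_m\,p_m(\zeta_mu_{mj})/p_m(u_{mj}),$$
the other variables being fixed. These automorphisms commute. Let $B$
be the skew polynomial ring over $F$ in commuting variables $v_{mj}$,
with $v_{mj}f=\sigma_{mj}(f)v_{mj}$ for $f\in F$. It is a directed
union of Noetherian domains, and so has a quotient division ring $D$.

{\it The maps $\psi_m$.} Fix $m$, and write $n=n_m$, $u=u_{m0}$ and
$v=v_{m0}$. The substitution
$$u_{mj}\mapsto u_{m,j+1},\qquad v_{mj}\mapsto v_{m,j+1},\qquad
c_m\mapsto c_m/p_m(u),$$
which fixes all variables whose first index is not $m$, respects the
relations. It defines an injective endomorphism $\rho$ of $B$, and
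hence of $D$. We have $F=\rho(F)(u)$ with $u$ transcendental over
$\rho(F)$, and $\sigma_{m0}$ fixes $\rho(F)$. So $u$ and $v$ commute
with $D'=\rho(D)$. The monomials $u^iv^j$ are left linearly independent
over $\rho(B)$, and hence over $D'$. Thus $D'$, $u$ and $v$ generate
the Noetherian domain
$$B'=D'\otimes_\CC\CC\langle u,v\rangle/(vu-\zeta_muv),$$
whose quotient division ring is $D$. Define $\psi_m:B'\to\Pi_m$ by
$$\rho(d)\mapsto d\quad(d\in D),\qquad u\mapsto(1+t)Z_m,\qquad
v\mapsto\exp(t)X_m.$$

The series $1+t$ and $\exp(t)$ are algebraically independent over
$\CC$, so the monomials in them are linearly independent over $D$.
Hence $\psi_m$ sends each nonzero element of $B_0=D'[u^n,v^n]$ to a
nonzero scalar matrix. Let $0\neq b\in B'$. As $B'$ is a Noetherian
left $B_0$-module, there is a nontrivial relation $\sum_iq_ib^i=0$ with
$q_i\in B_0$. After cancelling a power of $b$, we have $0\neq q_0\in
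B'b$. So $\psi_m(b)$ is invertible, and $\psi_m$ extends to $D$.

The map $\psi_m$ fixes all variables whose first index is not $m$,
which proves (1). Since $c_m=\rho(c_m)p_m(u)$, we also have
$$\psi_m(c_m)=c_m\,p_m((1+t)Z_m)\in c_m(1-\pi_m)+t\Delta_m.\eqno(4.2)$$
Put $z_m=u^{n}-1$. Then $\psi_m(z_m)=(1+t)^n-1$ is a uniformizer of
$\CC[[t]]$. The $t$-adic closure of $\psi_m(D)$ is a subring containing
$D$ and $\psi_m(z_m)^{\pm1}$. It therefore contains $D((t))$, and then
$Z_m$ and $X_m$. So $\psi_m(D)$ is dense in $\Pi_m$.

{\it Proof of (2).} One of $x_1$ and $x_1+t^s$ lies outside
$t^{s+1}\Delta_1$. Changing $x_1$ and $s$ accordingly, we may assume
that $x_1\notin t^s\Delta_1$; then $d\neq0$ will be automatic. By
density, choose $h_l\in D$ with $\psi_l(h_l)-x_l\in t^s\Delta_l$ for
$l\leq k$. Take $m>k$ so that the $h_l$ involve only variables with
first index less than $m$. For $N\geq1$ and $l\leq k$, put
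$$y_l=\prod_{i<m,\ i\neq l}z_i,\qquad
g_l=\frac{y_l^Nc_m}{y_l^Nc_m+z_l^N}\in F.$$
Then $\psi_l(g_l)\in1+t^N\Delta_l$, and $\psi_i(g_l)\in t^N\Delta_i$
for $i<m$ with $i\neq l$. By (4.2), $\psi_m$ sends the denominator of
$g_l$ to a unit of $\Delta_m$, and $\psi_m(g_l)\in
g_l(1-\pi_m)+t\Delta_m$. Finally, $\psi_i(g_l)=g_l$ for $i>m$. So
$d=\sum_{l\leq k}g_lh_l$ has the required properties when $N$ is
large.\done

Keep this notation. Put $\Pi=\bigoplus_m\Pi_m$ and
$\Delta=\bigoplus_m\Delta_m$, and let
$$f_m=(1,\dots,1,\pi_m,0,0,\dots)\in\Delta,$$
with $\pi_m$ in position $m$. Let $\Gamma$ be a subring (without
identity) of $\Delta$ such that
$$t\Delta\subseteq\Gamma,\qquad D\Gamma=\Gamma=\Gamma D,\qquad
f_m\in\Gamma\ \hbox{ for all $m$}.\eqno(4.3)$$
The $f_m$ are local units for $\Gamma$, so each $\Gamma$-module is a
module over the scalars $D[[t]]$. We call it {\it finite} if it is
finite dimensional over $D$ and is killed by a power of $t$.

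Put $\psi=(\psi_m)_m$ and $\delta(d)=\psi(d)-d$. By Lemma 4.3(1),
$\delta$ maps $D$ to $\Pi$. Define
$$R=\{d\in D\mid\delta(d)\in\Gamma\}.$$
This is a noncommutative version of the classical device of
intersecting a field with a complete ring (see [3]). We let $R$ act on
$\Pi$ and on $\Gamma$ through $\psi$.
\gap

{\bf Proposition 4.4.} {\it (1) $R$ is a two-sided Noetherian domain of
Krull dimension one with quotient division ring $D$.

(2) $\Gamma$ is flat over $R$ on both sides. If $M\in\mod R$ is
torsion, then $\Gamma\otimes_RM$ is a finite $\Gamma$-module and is
isomorphic to $M$ over $R$. The same holds on the right.

(3) Each finite simple left $\Gamma$-module $S$ is a simple torsion
$R$-module, and $\Gamma\otimes_RS\cong S$ over $\Gamma$.

(4) For $N\in\mod R^{op}$ and each idempotent $e\in\Gamma$ with complex
entries, there are isomorphisms of left $D$-spaces
$$e\Gamma\otimes_R\Ext^j_{R^{op}}(N,R)\cong
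\Ext^j_{\Gamma^{op}}(N\otimes_R\Gamma,e\Gamma)\qquad(j\geq0).$$}

{\it Proof.} For $r\in R$, multiplication on either side by
$\psi(r)=r+\delta(r)$ preserves $\Gamma$. The identities
$$\delta(dd')=\psi(d)\delta(d')+\delta(d)d'=\delta(d)\psi(d')+d\,\delta(d')$$
show that $R$ is a subring of $D$, and that $\delta$ induces an
injective $R$-bimodule map $D/R\to\Pi/\Gamma$. Let $x\in\Pi$ be
supported in the first $k$ positions, and take $d$ as in Lemma 4.3(2).
Then $\delta(d)\in x-df_m+t\Delta\subseteq x+\Gamma$. Hence
$$D/R\cong\Pi/\Gamma\quad\hbox{as $R$-bimodules}.\eqno(4.4)$$
If $x\in\Gamma$, then $d\in R$. Taking $k$ and $s$ large, we obtain the
following.
\begin{itemize}
\item[$(*)$] For $x\in\Gamma$ and $y\in\Pi$, there is $0\neq r\in R$
such that $y(\psi(r)-x)$ and $(\psi(r)-x)y$ lie in $\Gamma$.
\end{itemize}
So on either side, $\Pi/\Gamma$ has the same submodules over $R$ as
over $\Gamma$.

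(1) By (4.4) and $(*)$ with $x=0$, the module $D/R$ is nonzero and is
torsion on both sides. So $D$ is the left and right quotient ring of
$R$. For $0\neq r\in R$, compare the kernels of left multiplication by
$r$ in (4.4). This gives
$$R/rR\cong r^{-1}R/R\cong\psi(r)^{-1}\Gamma/\Gamma
=(\delta(r^{-1})\Gamma+\Gamma)/\Gamma.$$
The last module is a subquotient of $\bigoplus_{l\leq
k}t^{-s}\Delta_l/t\Delta_l$ for some $k$ and $s$. It is therefore a
finite $\Gamma$-module, and has finite length over $R$. The same
argument applies to $R/Rr$. In particular, $R$ is Noetherian on both
sides.

(2) Through $\psi$, $\Pi$ is a $D$-module on both sides, so it is flat
over $R$. By (4.4), $\Pi/\Gamma$ has flat dimension at most one. Hence
$\Gamma$ is flat. If $M$ is torsion, then $\Pi\otimes_RM=0=D\otimes_RM$,
and so
$$\Gamma\otimes_RM\cong\Tor_1^R(\Pi/\Gamma,M)\cong\Tor_1^R(D/R,M)\cong M.$$
Finiteness reduces to the case $M=R/Rr$. Here
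$\Gamma\otimes_RM\cong\Gamma\psi(r)^{-1}/\Gamma$, which was treated in
(1).

(3) The module $S$ is cyclic and is killed by $t$. So it is a
subquotient of $t^{-1}\Gamma/\Gamma\subseteq\Pi/\Gamma$, and hence is
simple and torsion over $R$. By (2), $\Gamma\otimes_RS$ is simple over
$R$, so the surjection $\Gamma\otimes_RS\to S$ is bijective.

(4) Let $P$ be a resolution of $N$ by finitely generated free modules.
The right module $\Gamma=\bigoplus_m(f_m-f_{m-1})\Gamma$, where
$f_0=0$, is projective. So $P\otimes_R\Gamma$ is a projective
resolution of $N\otimes_R\Gamma$. As $e\Gamma$ is supported in finitely
many positions, $\Hom_{\Gamma^{op}}(\Gamma,e\Gamma)=e\Gamma$. Thus
$\Hom_{\Gamma^{op}}(P\otimes_R\Gamma,e\Gamma)\cong e\Gamma\otimes_RP^*$.
Now take cohomology, using that $e\Gamma$ is flat over $R$.\done

We now construct $\Gamma$ from the algebra $\Lambda$ of Proposition
4.1. Choose finite sets $\emptyset=J_0\subset J_1\subset\cdots$ with
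union $I$ as follows. Given $J_{m-1}$, let $U_m$ be the finite set of
those $j$ for which $e_j\Lambda e_i\neq0$ for some $i\in J_{m-1}$. Take
$J_m$ so large that $e_j\Lambda e_i=0$ whenever $j\in U_m$ and $i\notin
J_m$. Put
$$V_m=\bigoplus_{i\in J_m\setminus J_{m-1}}\Lambda e_i,\qquad
W_m=V_m\oplus\CC,\qquad n_m=\dim W_m,$$
and let $\varepsilon_m\in\End_\CC(W_m)$ be the projection onto the
summand $\CC$. Letting $\Lambda$ act by zero on this summand, we embed
$\Lambda$ in $\bigoplus_m\End_\CC(W_m)$. The idempotent
$$f_m=\sum_{j\in U_m}e_j+\varepsilon_1+\cdots+\varepsilon_{m-1}$$
acts as $1$ on $W_l$ for $l<m$, as $0$ for $l>m$, and as an idempotent
$\pi_m$ on $W_m$. Choose a basis of $W_m$ in which $\pi_m$ is diagonal,
and apply Lemma 4.3. Inside $\Delta$, put
$$\Lambda_D=D\otimes_\CC\Lambda,\qquad
\fa=t\Delta+\bigoplus_m\Delta_m\varepsilon_m,\qquad
\Gamma=\Lambda_D\oplus\fa.$$
Here $\fa$ is a left ideal of $\Delta$, and $\varepsilon_m\Lambda=0$.
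So $\Gamma$ is a ring satisfying (4.3), and $\fa$ is an ideal of
$\Gamma$ with $\Gamma/\fa=\Lambda_D$.

The $e_i$ and the $\varepsilon_m$ form a complete set $\mathcal E$ of
orthogonal idempotents of $\Gamma$. Give them the weights
$\lambda(e_i)=\lambda_i$ and
$\lambda(\varepsilon_m)=-\sum_i\lambda_i\dim e_iV_m$, so that
$$\sum_{e\in\mathcal E}\lambda(e)\dim eW_m=0\quad\hbox{for all $m$}.
\eqno(4.5)$$

{\bf Lemma 4.5.} {\it Let $N$ be a finite right $\Gamma$-module. The
left $D$-spaces $\Ext^j_{\Gamma^{op}}(N,e\Gamma)$, with $e\in\mathcal
E$, are finite dimensional. They vanish for $j>4$ and for almost all
$e$, and
$$\sum_{e\in\mathcal E}\sum_j(-1)^j\lambda(e)
\dim_D\Ext^j_{\Gamma^{op}}(N,e\Gamma)=0.$$}

{\it Proof.} For a $(D,\Gamma)$-bimodule $X$, write
$\chi(X)=\sum_j(-1)^j\dim_D\Ext^j_{\Gamma^{op}}(N,X)$ whenever this is
defined. We first consider two kinds of bimodules.

(a) Let $\widetilde E_s=D\otimes_\CC
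E_s=\Hom_{D^{op}}(\Lambda_De_s,D)$. We have
$\Gamma\varepsilon_m=\Delta_m\varepsilon_m$ and $\fa e_s=t\Delta
e_s\cong\bigoplus_m(\Gamma\varepsilon_m)^{\dim e_sW_m}$. So $0\to\fa
e_s\to\Gamma e_s\to\Lambda_De_s\to0$ is a projective resolution. The
space $\Ext^j_{\Gamma^{op}}(N,\widetilde E_s)$ is dual to
$\Tor_j^\Gamma(N,\Lambda_De_s)$, that is, to the homology of
$$\bigoplus_m(N\varepsilon_m)^{\dim e_sW_m}\longrightarrow Ne_s.$$
Hence it is finite dimensional, and it vanishes for $j>1$ and for
almost all $s$.

(b) Let $O=\varepsilon_m\Gamma\varepsilon_m=D[[t]]$. Then
$\Gamma\varepsilon_m$ is free over $O$, and
$\varepsilon_m\Delta=\Hom_{O^{op}}(\Gamma\varepsilon_m,O)$. Therefore
$$\Ext^j_{\Gamma^{op}}(N,\varepsilon_m\Delta)\cong
\Ext^j_{O^{op}}(N\varepsilon_m,O).$$
This space is finite dimensional, and it vanishes for $j>1$ and for
almost all $m$.

For $e\in\mathcal E$, there is an exact sequence of
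$(D,\Gamma)$-bimodules
$$0\to e\Gamma\to e\Delta\oplus e\Lambda_D\to e(\Delta/\fa)\to0.\eqno(4.6)$$
Decomposing into rows, we get finite direct sums
$$e\Delta\cong\bigoplus_m(\varepsilon_m\Delta)^{\dim eW_m},\qquad
e(\Delta/\fa)\cong\bigoplus_m\Big(\bigoplus_{s\in J_m\setminus
J_{m-1}}\widetilde E_s\Big)^{\dim eW_m}.\eqno(4.7)$$
For the second of these, note that the $m$-th component of $\Delta/\fa$
is $D\otimes_\CC\Hom_\CC(V_m,W_m)$. Moreover
$\varepsilon_m\Lambda_D=0$, and by Proposition 4.1(1) each
$e_i\Lambda_D$ has a resolution of length three by finite sums of
bimodules $\widetilde E_s$, each $s$ being used for finitely many $i$.
The assertions on finiteness and vanishing now follow from (a), (b) and
(4.6).

By (4.5) and (4.7), both $\sum_e\lambda(e)\chi(e\Delta)$ and
$\sum_e\lambda(e)\chi(e(\Delta/\fa))$ are zero. So (4.6) and
Proposition 4.1(2) give
$$\sum_e\lambda(e)\chi(e\Gamma)=\sum_i\lambda_i\chi(e_i\Lambda_D)
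=\sum_s\Big(\sum_i\lambda_i\mu_{is}\Big)\chi(\widetilde E_s)=0.$$
All the sums involved have only finitely many nonzero terms.\done

{\it Proof of Theorem 1.6.} Let $R$ be the domain attached to this
$\Gamma$ by Proposition 4.4. For a torsion module $M\in\mod R$, put
$$\theta(M)=\sum_{e\in\mathcal E}\lambda(e)\dim_D(e\Gamma\otimes_RM).$$
By Proposition 4.4(2), $\theta$ is well defined and is additive on
exact sequences.

Let $N\in\mod R^{op}$ be torsion. The modules $\Ext^j_{R^{op}}(N,R)$
are finitely generated and torsion. By Proposition 4.4(2),(4) and Lemma
4.5, they vanish for $j>4$, and
$$\sum_j(-1)^j\,\theta(\Ext^j_{R^{op}}(N,R))=0.\eqno(4.8)$$
Every cyclic right module is free or torsion, so $\id_{R^{op}}R\leq4$.

Let $S=D\otimes_\CC S_0$, with $S_0$ as in Proposition 4.1(3). It is a
finite simple $\Gamma$-module. By Proposition 4.4(3), it is a simple
torsion $R$-module with $\theta(S)=\lambda_o\neq0$.

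Suppose that $S$ has a finite resolution $T$ by $\infty$-torsionfree
modules, and put $Y=T^*$. The terms of $T$ are reflexive and those of
$Y$ lie in $^{\bot}R_R$. So
$$\mathbf R\!\Hom_{R^{op}}(Y,R)\cong T^{**}\cong S\quad\hbox{in
$\mathbf D(R)$}.$$
The complex $Y\otimes_RD\cong\Hom_R(T,D)$ is exact, because $D$ is
injective and $\Hom_R(S,D)=0$. So every $H^q(Y)$ is torsion. Filtering
the bounded complex $Y$ by its truncations and using (4.8), we get
$$\theta(S)=\sum_{q}(-1)^q\sum_j(-1)^j\,
\theta(\Ext^j_{R^{op}}(H^q(Y),R))=0,$$
a contradiction. Thus $S$ has infinite torsionfree dimension.

Theorem 1.5(3) now excludes $\id_{R^{op}}R\leq3$. By Theorem 1.2, $R$
is not Gorenstein, so $\id_RR=\infty$.\done

\sect{5. Questions}

The answer to (Q) is positive for $n\leq1$, where the extra hypotheses
of Proposition 3.1(2) are vacuous, and it is negative for $n\geq4$. For
the two values in between, Theorem 1.5 covers only certain classes of
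rings.
\gap

{\bf Question 5.1.} {\it Does (Q) have a positive answer for all
two-sided Noetherian rings when $n=2$? Does it when $n=3$?}
\gap

The algebra in Proposition 4.1 already carries the numerical
obstruction in dimension three. The fourth dimension comes from the
passage to a Noetherian domain.

Our construction uses infinitely many simple modules, and so it leaves
the following open.
\gap

{\bf Question 5.2.} {\it Does (Q) have a positive answer for Artin
algebras when $n\geq3$?}
\gap

By Theorem 1.2, a negative answer would disprove the Gorenstein
symmetry conjecture for Artin algebras.

\begin{thebibliography}{10}

\bibitem{1} M. Auslander and M. Bridger, {\it Stable Module Theory},
Mem. Amer. Math. Soc. {\bf 94}, 1969.

\bibitem{2} D. Happel, {\it Triangulated Categories in the
Representation Theory of Finite Dimensional Algebras}, London Math.
Soc. Lecture Note Ser. {\bf 119}, Cambridge Univ. Press, 1988.

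\bibitem{3} W. Heinzer, C. Rotthaus and S. Wiegand, {\it Integral
Domains Inside Noetherian Power Series Rings: Constructions and
Examples}, Amer. Math. Soc., 2021.

\bibitem{4} C. Huang and Z. Huang, {\it Torsionfree dimension of
modules and self-injective dimension of rings}, Osaka J. Math. {\bf 49}
(2012), 21--35; arXiv:0906.1253.

\bibitem{5} A. Kuznetsov and E. Shinder, {\it Categorical absorptions
of singularities and degenerations}, arXiv:2207.06477.

\bibitem{6} M. Mauri and E. Shinder, {\it Homological Bondal--Orlov
localization conjecture for rational singularities}, arXiv:2212.06786.

\bibitem{7} Y. Otake, {\it Auslander-type grade conditions and
subcategories related to syzygy modules}, arXiv:2611.00913.

\bibitem{8} L. Shaul, {\it Gorenstein symmetry can fail for noetherian
rings}, arXiv:2611.32871.

\bibitem{9} J. T. Stafford and R. B. Warfield, Jr., {\it Constructions
of hereditary Noetherian rings and simple rings}, Proc. London Math.
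Soc. (3) {\bf 51} (1985), 1--20.

\bibitem{10} A. Zaks, {\it Injective dimension of semi-primary rings},
J. Algebra {\bf 13} (1969), 73--86.

\end{thebibliography}
\end{document}
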